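\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Proposition]{Remark}
\newtheorem*{Notations}{Notations}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{On some degenerate quasilinear wave equations in several space variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the wave equation with the $p$-Laplacian is locally well posed in every space dimension, with no condition on the zeros of the gradient, if $p\ge4$ is even or sufficiently large. For the anisotropic $p$-Laplacian in dimension at least two we construct smooth data which admit no local classical solution.
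\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the local Cauchy problem in $\R^n$, with data $u(0)=u_0$, $\partial_tu(0)=u_1$, for the two equations
\begin{align}
\partial_t^2u&=\dv\bigl(|\nabla u|^{p-2}\nabla u\bigr),\label{E-iso}\\
\partial_t^2u&=\sum_{j=1}^n\partial_j\bigl(|\partial_ju|^{p-2}\partial_ju\bigr),\label{E-ani}
\end{align}
where $p>2$. Both have a convex energy. They are only weakly hyperbolic at the points where $\nabla u$, respectively one of its components, vanishes, and compactly supported data always have such points. We ask whether smooth data give a classical solution for a short time.

The existence problem for equations of this type goes back to J.-L.~Lions~\cite{Lions}. Away from the degenerate points the classical local theory applies~\cite{HKM}. At those points even linear equations are delicate. Oleinik~\cite{Oleinik} proved well-posedness under one-sided conditions on the time derivative of the coefficients. Analytic coefficients were treated by Nishitani~\cite{Nishitani} in one space variable, and in~\cite{CJS} when they depend only on $t$. Colombini and Spagnolo~\cite{CS} showed that $\partial_t^2-a(t)\partial_x^2$ can be ill posed with $a\ge0$ smooth. On the nonlinear side, Iwasaki~\cite{Iwasaki} studied equations with an effectively hyperbolic linearization; for~\eqref{E-iso} this would require $p=4$, and $\nabla u_1\ne0$ wherever $\nabla u_0=0$. Manfrin~\cite{Manfrin} solved $\partial_t^2u=a(u)\Delta u$ in $\mathcal C^\infty$ for a class of degenerate functions $a$, and Dreher~\cite{Dreher} proved local existence for~\eqref{E-iso} when $n=1$ and $p>5$.

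Dreher's theorem is the closest to ours, and for $n=1$ it covers more non-even values of $p$. For $n\ge2$ we know of no existence result for arbitrary smooth data, for any $p>2$. Two new features appear in this case. The degeneracy is governed by a vector, which can pass close to the origin without vanishing. Moreover the two equations are now different, and we shall see that the answer is different too.

Our method comes from the paper of Colombini, Gramchev, Orr\`u and Taglialatela~\cite{CGOT} on linear equations of third order, which builds on~\cite{CJS} and~\cite{Jannelli}. There the characteristic roots are pulled apart by a distance of order one, an energy with several levels absorbs the lower order terms, and a weight compensates the logarithmic derivatives of the gaps between the roots. If the gaps oscillate a bounded number of times, the weight costs only a power of the frequency. The model statement is the following.

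\begin{Theorem}[\cite{CJS}; see {\cite[Theorem 1]{CGOT}}]\label{T-1}
Let $a\in\mathcal C^\infty([0,T])$ be nonnegative. If
\[
\int_0^T\frac{|a'(t)|}{a(t)+h^2}\,dt\le C\log\frac1h\qquad\text{for small $h>0$},
\]
as happens when $a$ is analytic, then the Cauchy problem for $\partial_t^2-a(t)\Delta$ is well posed in $\mathcal C^\infty$.
\end{Theorem}

Three things are needed to carry this scheme over to~\eqref{E-iso}. First, the coefficient is not analytic. Its oscillations will be controlled by the inequality $|\partial_t^2\nabla u|\le C|\nabla u|$, which the equation itself provides; an observation of this kind underlies~\cite{Manfrin} and~\cite{Dreher}. Second, the weight now depends on $x$, and the time integral used in~\cite{CGOT} has too large a gradient. We replace it with the explicit function~\eqref{E-phi}. Third, the linear estimates hold only along solutions. For this reason we do not use a Nash--Moser iteration, but compare solutions of regularized problems, in the spirit of~\cite{BS}.

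\medskip

We work with a class of systems which contains~\eqref{E-iso}. Given real $d\times d'$ matrices $B_1,\dots,B_n$ and a real function $W$ on $\R^d$, put
\[
\DD=\sum_jB_j\partial_j,\qquad \DD'=\sum_jB_j^{\mathsf T}\partial_j,\qquad F=\nabla W,\qquad A=\nabla^2W,
\]
and consider, for $U=(v,w)$ with values in $\R^d\times\R^{d'}$,
\begin{equation}\label{E-sys}
\partial_tv=\DD w,\qquad \partial_tw=\DD'F(v),\qquad U(0)=U_0 .
\end{equation}
There is no loss in taking $F(0)=0$. We assume that $A(v)$ is positive definite for $v\ne0$, and that there are real constants $k\ge1$ and $\kappa,C>0$ such that, for $0<|v|\le1$ and $z,\zeta\in\R^d$,
\begin{gather}
C^{-1}|v|^{2k}|\zeta|^2\le\ip{A(v)\zeta}{\zeta}\le C|v|^{2k}|\zeta|^2,\label{E-H1}\\
\bigl|\ip{A'(v)[z]\,\zeta}{\zeta}\bigr|\le\kappa k\,\frac{|z|}{|v|}\,\ip{A(v)\zeta}{\zeta}.\label{E-H2}
\end{gather}
In particular $|A'(v)|\le C_1|v|^{2k-1}$ for $|v|\le1$. If $W$ is smooth, \eqref{E-H2} follows from~\eqref{E-H1} by Taylor's formula, with some $\kappa$.

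\begin{Notations}
The norm of $H^\rho=H^\rho(\R^n)$ is $\|\cdot\|_\rho$, and $H^\infty=\bigcap_\rho H^\rho$. The duality extending the scalar product of $L^2$ is $(\cdot,\cdot)$. The norm of $\mathcal C^m$ is the supremum of the space derivatives of order at most $m$. The symbol $\lesssim$ denotes an inequality up to a constant factor; the quantities on which this factor may depend are listed in each section.
\end{Notations}

\begin{Theorem}\label{T-2}
Let $N\ge2\kappa+1$ and $s\ge n+8N+17$ be integers, and let $W\in\mathcal C^{s+2}$ satisfy the assumptions above.
\begin{enumerate}
\item For every $R>0$ there is $T>0$ such that~\eqref{E-sys} has a solution $U\in\mathcal C([0,T];H^{s-2N-1})$ whenever $\|U_0\|_s\le R$.
\item Solutions of this regularity are unique, on any time interval. Those given by \textup{(1)} satisfy $\|U(t)-\widetilde U(t)\|_0\le C_R\|U_0-\widetilde U_0\|_0^{1/2}$.
\item If $W\in\mathcal C^\infty$ and $U_0\in H^\infty$, then $U\in\mathcal C^\infty([0,T];H^\infty)$, with the same $T$.
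\end{enumerate}
\end{Theorem}

For the two equations we obtain the following results.

\begin{Theorem}\label{T-3}
Let $n\ge1$ and $s\ge n+65$ be integers. Let $p\ge4$ be an even integer, or let $p>s+2$ be real. For all $u_0\in H^{s+1}$, $u_1\in H^s$ there is $T>0$ such that the Cauchy problem for~\eqref{E-iso} has a unique solution with
\[
(\nabla u,\partial_tu)\in\mathcal C([0,T];H^{s-13}).
\]
If $p$ is even and $u_0,u_1\in H^\infty$, then $u\in\mathcal C^\infty([0,T];H^\infty)$. If the data vanish in an open set, so does $u(t)$ for all $t\in[0,T]$.
\end{Theorem}

\begin{Theorem}\label{T-4}
Let $n\ge2$ and $p\ge4$. There exist $u_0,u_1\in\mathcal C_0^\infty(\R^n)$ for which~\eqref{E-ani} has no solution of class $\mathcal C^2$ in $[0,T]\times\{|x|\le T\}$, for any $T>0$.
\end{Theorem}

\begin{Remark}
By Theorem~\ref{T-4}, the isotropy condition~\eqref{E-H1} cannot be replaced by strict convexity of $W$, even if $W$ is a polynomial. In~\eqref{E-ani}, waves travelling in the $x_2$ direction can make a small $\partial_1u$ oscillate arbitrarily many times, and this reproduces the resonance of~\cite{CS}.
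\end{Remark}

\begin{Remark}
We have not optimized the numerical constants. Theorem~\ref{T-3} leaves open the non-even exponents $p\le n+67$. Global weak solutions are not considered here.
\end{Remark}

Theorem~\ref{T-2} is proved in \S\ref{S-proof}, and Theorem~\ref{T-3} is deduced from it in \S\ref{S-p}. In \S\ref{S-ani} we prove Theorem~\ref{T-4}, with the help of a computation given in the Appendix.

\section{Proof of Theorem~\ref{T-2}}\label{S-proof}

Let $L=\lceil s/4\rceil$ and $\sigma=2L+2+\lfloor n/2\rfloor$. Then
\begin{equation}\label{E-num}
2L\ge s/2,\qquad s-\sigma\ge4N+5,\qquad \|X\|_{\mathcal C^{2L+1}}\lesssim\|X\|_\sigma .
\end{equation}
For $h\ge0$ put $\Lambda_h=(-h^2\Delta)^L$ and consider
\begin{equation}\tag{$S_h$}
\partial_tv=\DD w,\qquad\partial_tw=\DD'F(v)-\Lambda_hw .
\end{equation}

\begin{Lemma}\label{L-loc}
Let $h>0$ and $\|U_0\|_s\le R$. For a time depending only on $h$ and $R$, $(S_h)$ has a unique solution $U^h$ with initial value $U_0$, continuous with values in $H^s$, and $\|U^h(t)\|_s\le2R$. It can be continued as long as its $H^s$ norm is bounded. Its second component belongs to $L^2_tH^{s+L}\cap H^1_tH^{s-L}$.
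\end{Lemma}

\begin{proof}
The linear part generates the semigroup
\[
(v,w)\mapsto\Bigl(v+\DD\int_0^te^{-\tau\Lambda_h}w\,d\tau,\ e^{-t\Lambda_h}w\Bigr).
\]
By Fourier transform, its norm on $H^s$ tends to $1$ as $t\to0$, and its norm from $\{0\}\times H^{s-1}$ to $H^s$ is $O(t^{-1/(2L)})$. The map $v\mapsto F(v)$ is Lipschitz on bounded sets of $H^s$, so the contraction principle applies to Duhamel's formula. The last assertion is the usual energy estimate for $\partial_t+\Lambda_h$.
\end{proof}

Fix $M_0,M\ge1$ and let $0<h\le h_0$. A solution $U\in\mathcal C([0,T];H^\sigma)$ of $(S_{h'})$, with $0\le h'\le2h$, is called \emph{admissible} if
\[
\|U(t)\|_{\mathcal C^2}\le M_0,\qquad\|U(t)\|_\sigma\le M\qquad(0\le t\le T).
\]
In this section $C_0$ denotes constants depending only on $M_0$, $W$ and $\DD$. The constants in $\lesssim$ and the small number $h_0$ may also depend on $s$ and $M$. No constant depends on $h$.

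Let $U$ be admissible. The speeds of propagation are of size $|v|^k$, and we separate them by $h$. This corresponds to $|v|=\e$, where
\[
\e=h^{1/k}\ge h .
\]
For $\e\le\delta\le1$ put
\[
z=\partial_tv=\DD w,\qquad r_\delta=\sqrt{|v|^2+\delta^2},\qquad q_\delta=\sqrt{|z|^2+r_\delta^2},\qquad r=r_\e,
\]
and define
\begin{equation}\label{E-phi}
\varphi=\int_\e^1\frac{\ip vz}{r_\delta\,q_\delta}\,\frac{d\delta}\delta .
\end{equation}

\begin{Lemma}\label{L-weight}
We have $|\varphi|\le\log(1/\e)$, and
\begin{align}
\partial_t\varphi&\ge\frac{|z|}r-C_0\log\frac1\e,\label{E-w1}\\
|\nabla\varphi|&\le\frac{C_0}r\log\frac1\e,\label{E-w2}\\
|\partial_x^\alpha\varphi|&\lesssim h^{-|\alpha|}\qquad(1\le|\alpha|\le L).\label{E-w3}
\end{align}
\end{Lemma}

\begin{proof}
The equation gives $\partial_tz=\DD\DD'F(v)-\Lambda_{h'}\DD w$. The first term is bounded by $C_0(|A(v)|+|A'(v)|)\le C_0|v|$, because $2k-1\ge1$. The second is $\lesssim h^{2L}$ by~\eqref{E-num}, hence at most $\e$ if $h_0$ is small. Thus
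\begin{equation}\label{E-ode}
|\partial_tz|\le C_0r .
\end{equation}

Let $a=v/r_\delta$ and $b=z/q_\delta$. These vectors have length at most $1$, whence the bound on $|\varphi|$. From $1-|a|^2=\delta^2/r_\delta^2$ and $|z|^2/q_\delta\ge|z|-r_\delta$ we get
\[
\ip{\partial_ta}b=\frac{|z|^2-\ip az^2}{r_\delta q_\delta}
\ge\frac{\delta^2}{r_\delta^3}\,\frac{|z|^2}{q_\delta}\ge\frac{\delta^2|z|}{r_\delta^3}-1 .
\]
On the other hand
\[
\partial_tb=\frac{\partial_tz-\ip b{\partial_tz}b}{q_\delta}-\frac{\ip vz}{q_\delta^2}\,b ,
\]
so $|\partial_tb|\le C_0$ by~\eqref{E-ode}, since $r\le q_\delta$. We integrate against $d\delta/\delta$ and use
\[
\int_\e^1\frac{\delta\,d\delta}{r_\delta^3}=\frac1r-\frac1{r_1}\ge\frac1r-1 .
\]
As $|z|\le C_0$, and $\log(1/\e)\ge1$ for small $h_0$, this proves~\eqref{E-w1}.

The vectors $a$ and $b$ are components of the unit vectors in the directions of $(v,\delta)$ and $(z,v,\delta)$. Their derivatives of order $j$ with respect to $(v,z)$ are therefore $O(r_\delta^{-j})$. The chain rule gives $|\nabla\ip ab|\le C_0/r$ and $|\partial_x^\alpha\ip ab|\lesssim\delta^{-|\alpha|}$ for $1\le|\alpha|\le L$. Integration gives~\eqref{E-w2}, and~\eqref{E-w3} because $\e\ge h$.
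\end{proof}

With two constants $K,c_0\ge1$ to be chosen, we introduce the weight and the energy
\[
\Phi=\exp\Bigl[-\eta\Bigl(\varphi+Kt\log\frac1\e\Bigr)\Bigr],\qquad\eta=\frac43\kappa k,
\]
\[
e(V,Z)=|Z|^2+\ip{A(v)V}V+c_0h^2|V|^2,\qquad E(t)=\int\Phi\,e(V,Z)\,dx .
\]
Since $\e^k=h$, Lemma~\ref{L-weight} gives
\begin{equation}\label{E-size}
h^{8\kappa/3}\le\Phi\le h^{-4\kappa/3}\qquad\text{for }0\le t\le1/K .
\end{equation}

\begin{Proposition}\label{P-energy}
One can choose $K$ and $c_0$, depending only on $M_0$, $W$ and $\DD$, so that the following holds. Let $V\in H^1_tL^2$ and $Z\in L^2_tH^L\cap H^1_tH^{-L}$ solve
\begin{equation}\label{E-lin}
\partial_tV=\DD Z,\qquad\partial_tZ=\DD'\bigl(A(v)V\bigr)-\Lambda_hZ+g,
\end{equation}
with $g\in L^2_tL^2$. Then $\partial_t\Phi\le0$ and
\[
E'\lesssim E+\int\Phi|g|^2\,dx .
\]
\end{Proposition}

The function $\Phi$ is of class $\mathcal C^1$ and is a multiplier of $H^L$. Hence $E$ can be differentiated, as one sees by regularizing $Z$ in $x$. Writing $A=A(v)$ and integrating by parts once, we find
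\begin{equation}\label{E-dE}
E'=I_1+I_2+I_3+I_4+2\int\Phi\ip gZ\,dx,
\end{equation}
where
\begin{align*}
I_1&=\int(\partial_t\Phi)\,e\,dx,&
I_2&=\int\Phi\ip{(\partial_tA)V}V\,dx,\\
I_3&=-2\sum_j\int(\partial_j\Phi)\ip{AV}{B_jZ}\,dx,&
I_4&=2c_0h^2\int\Phi\ip V{\DD Z}\,dx-2(\Lambda_hZ,\Phi Z).
\end{align*}

\subsection{Estimation of the term $I_2$}
We claim that
\begin{equation}\label{E-I2}
|\ip{(\partial_tA)V}V|\le\Bigl(\eta\frac{|z|}r+C_0\Bigr)e .
\end{equation}
Where $|v|\ge1$, the matrix $A$ is uniformly positive and the claim is clear. Where $2\e\le|v|\le1$, we have $r\le\frac43|v|$, and the claim follows from~\eqref{E-H2}. Where $|v|\le2\e$, we have $r\le3\e$, and the left side is at most
\[
C_1(2\e)^{2k-1}|z|\,|V|^2\le3\cdot2^{2k-1}C_1\,\frac{|z|}r\,h^2|V|^2 .
\]
It is enough to fix $c_0\ge3\cdot2^{2k-1}C_1/\eta$.

\subsection{Estimation of the terms $I_1$ and $I_3$}
By~\eqref{E-H1}, $|AV|\le C_0r^k\ip{AV}V^{1/2}$. Since $k\ge1$, the factor $r^k$ cancels the factor $1/r$ in~\eqref{E-w2}, and
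\[
|I_3|\le C_0\log(1/\e)\,E .
\]
By~\eqref{E-w1},
\[
\partial_t\Phi\le-\eta\Bigl(\frac{|z|}r+(K-C_0)\log\frac1\e\Bigr)\Phi .
\]
Together with~\eqref{E-I2}, this shows that $\partial_t\Phi\le0$ and $I_1+I_2+I_3\le0$ if $K$ is large. The choice of $K$ involves only constants of type $C_0$.

\subsection{Estimation of the term $I_4$}
Let $Y=\Phi^{1/2}Z$, $Q=(\Lambda_hY,Y)$, and $[Y]_j=\sum_{|\alpha|\le j}\|(h\partial)^\alpha Y\|_0$. By~\eqref{E-w3},
\[
|(h\partial)^\alpha\Phi^{\pm1/2}|\lesssim\Phi^{\pm1/2}\qquad(|\alpha|\le L).
\]
Leibniz' formula then gives
\[
(\Lambda_hZ,\Phi Z)=\sum_{|\alpha|=L}\frac{L!}{\alpha!}
\bigl((h\partial)^\alpha(\Phi^{-1/2}Y),(h\partial)^\alpha(\Phi^{1/2}Y)\bigr)
\ge Q-C[Y]_L[Y]_{L-1},
\]
and also $\|\Phi^{1/2}h\DD Z\|_0\lesssim[Y]_1\le[Y]_{L-1}$. By Plancherel's theorem, $[Y]_L^2\lesssim Q+\|Y\|_0^2$, and $[Y]_{L-1}^2\le\theta Q+C_\theta\|Y\|_0^2$ for every $\theta>0$. Taking $\theta$ small, we obtain
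\[
I_4\le-Q+C\bigl(\|Y\|_0^2+h^2\|\Phi^{1/2}V\|_0^2\bigr)\le C'E .
\]
The last term in~\eqref{E-dE} is at most $E+\int\Phi|g|^2dx$. Proposition~\ref{P-energy} is proved.

\subsection{Estimation of the derivatives}

\begin{Lemma}\label{L-high}
If $U^h$ is admissible on $[0,T]$ and $T\le1/K$, then $\|U^h(t)\|_s\lesssim h^{-N}\|U_0\|_s$.
\end{Lemma}

\begin{proof}
Write $U^h=(v,w)$. For $|\alpha|\le s$, the pair $(\partial^\alpha v,\partial^\alpha w)$ has the regularity required in Proposition~\ref{P-energy}, by Lemma~\ref{L-loc}. It solves~\eqref{E-lin} with
\[
g_\alpha=\DD'\bigl(\partial^\alpha F(v)-A(v)\partial^\alpha v\bigr).
\]
We use an energy density with two levels,
\[
e_s=\sum_{|\alpha|\le s}e(\partial^\alpha v,\partial^\alpha w)+\sum_{|\beta|\le s-1}|\partial^\beta v|^2,
\]
and we claim that $|g_\alpha|^2\lesssim e_s$ at every point.

For $\alpha=0$ we have $|g_0|\lesssim|v|$. For $\alpha\ne0$, $g_\alpha$ is a linear combination of components of
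\[
F^{(i)}(v)[\partial^{\beta_1}v,\dots,\partial^{\beta_i}v],\qquad
i\ge2,\quad|\beta_1|\ge\dots\ge|\beta_i|\ge1,\quad\sum_l|\beta_l|=|\alpha|+1 .
\]
All factors after the first have order at most $(s+1)/2\le2L+1$, so they are bounded. If $|\beta_1|\le s-1$, the term is controlled by the second sum in $e_s$. If $|\beta_1|=s$, then $i=2$, and the term is
\[
\lesssim|A'(v)|\,|\partial^{\beta_1}v|\lesssim|v|^k|\partial^{\beta_1}v|\lesssim\ip{A(v)\partial^{\beta_1}v}{\partial^{\beta_1}v}^{1/2}.
\]
This proves the claim.

For $|\beta|\le s-1$ we have $\partial_t|\partial^\beta v|^2=2\ip{\partial^\beta v}{\DD\partial^\beta w}\lesssim e_s$, and $\partial_t\Phi\le0$. Proposition~\ref{P-energy} and Gronwall's lemma therefore give
\[
\int\Phi e_s(t)\,dx\lesssim\int\Phi e_s(0)\,dx .
\]
By~\eqref{E-size}, $h^2\|U^h(t)\|_s^2\lesssim h^{-4\kappa}\|U_0\|_s^2$, and $N\ge2\kappa+1$.
\end{proof}

\subsection{Estimation of the differences}

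\begin{Lemma}\label{L-diff}
Let $U$ be admissible on $[0,T]$, with $T\le1/K$. Let $\widetilde U\in\mathcal C([0,T];H^\sigma)$ solve $(S_{h''})$, where $0\le h''\le2h$. If
\[
\|\widetilde U(0)-U(0)\|_0\le h^{2L},\qquad\|\widetilde U(t)-U(t)\|_\sigma\le h\quad(0\le t\le T),
\]
then $\|\widetilde U(t)-U(t)\|_0\lesssim h^{2L-N}$ on $[0,T]$.
\end{Lemma}

\begin{proof}
The pair $(V,Z)=\widetilde U-U$ solves~\eqref{E-lin} with $g=g_1+g_2$, where
\[
g_1=\DD'\int_0^1(1-\theta)F''(v+\theta V)[V,V]\,d\theta,\qquad
g_2=\Lambda_hZ-\Lambda_{h''}\widetilde w+\Lambda_{h'}w .
\]
Since $\|V\|_{\mathcal C^1}\lesssim h$, we have $|g_1|\lesssim h|V|\le e^{1/2}$. Since $\sigma\ge2L$, we have $\|g_2\|_0\lesssim h^{2L}$. Proposition~\ref{P-energy}, Gronwall's lemma and~\eqref{E-size} give $h^2\|(V,Z)\|_0^2\lesssim h^{4L-4\kappa}$.
\end{proof}

\subsection{End of the proof}
Suppose that
\begin{equation}\label{E-two}
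\|X\|_0\lesssim h^{2L-N},\qquad\|X\|_{s'}\lesssim h^{-N},\qquad\text{where }s-2N-2\le s'\le s .
\end{equation}
Interpolation and~\eqref{E-num} give
\begin{equation}\label{E-int}
\|X\|_\rho\lesssim h^{(s'-\rho)/2-N}\qquad(0\le\rho\le s').
\end{equation}
As $s'-\sigma\ge2N+3$, it follows that $\|X\|_\sigma\lesssim h^{3/2}$. Hence, after decreasing $h_0$ according to the constants in~\eqref{E-two},
\begin{equation}\label{E-half}
\|X\|_\sigma\le h/2 .
\end{equation}

\emph{Existence.} Take $M=2R+1$, and take $M_0$ so that $\|X\|_\sigma\le M$ implies $\|X\|_{\mathcal C^2}\le M_0-1$. This fixes $K$ and $h_0\le1$. By Lemma~\ref{L-loc} we can then choose $T\le1/K$ such that $\|U^{h_0}\|_s\le2R$ on $[0,T]$. Let $h_j=2^{-j}h_0$. We prove by induction on $j\ge1$ that $U^{h_j}$ exists on $[0,T]$ and that
\begin{equation}\label{E-ind}
\|U^{h_j}-U^{h_{j-1}}\|_\sigma\le h_j .
\end{equation}
Consider any interval $[0,T']\subset[0,T]$ on which $U^{h_j}$ exists and~\eqref{E-ind} holds. There both solutions have $H^\sigma$ norm at most $2R+h_0$, so they are admissible. By Lemmas~\ref{L-high} and~\ref{L-diff}, their difference satisfies~\eqref{E-two} with $h=h_j$ and $s'=s$, and with constants independent of $j$ and $T'$. Thus $U^{h_j}$ stays bounded in $H^s$, and~\eqref{E-half} improves~\eqref{E-ind}. By continuity we reach $T'=T$.

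Now~\eqref{E-int} gives $\|U^{h_j}-U^{h_{j-1}}\|_{s-2N-1}\lesssim h_j^{1/2}$. So $U^{h_j}$ converges in $\mathcal C([0,T];H^{s-2N-1})$ to a function $U$, whose norm is bounded in terms of $R$. Since $\|\Lambda_{h_j}w^{h_j}\|_0\lesssim h_j^{2L}$, the limit solves~\eqref{E-sys}.

\emph{Uniqueness.} Let $U$ and $\widetilde U$ be two solutions in $\mathcal C([0,T'];H^{s-2N-1})$, and choose $M_0$ and $M$ so that they are admissible. Suppose first that $T'\le1/K$, and that $\|U(0)-\widetilde U(0)\|_0\le h^{2L}$ for a small $h$. By~\eqref{E-half} with $s'=s-2N-1$, the inequality $\|U-\widetilde U\|_\sigma\le h/2$ holds at $t=0$. Lemma~\ref{L-diff}, \eqref{E-half} and continuity show that it persists on $[0,T']$. Consequently
\[
\|U-\widetilde U\|_0\lesssim h^{2L-N}\le h^L .
\]
This proves the estimate in (2) for close data; for other data it follows from the boundedness of the solutions. Letting $h\to0$ gives uniqueness, and longer intervals are handled by subdivision.

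\emph{Regularity.} Let $W\in\mathcal C^\infty$ and $U_0\in H^\infty$, and keep $U$, $T$, $M_0$ and $K$ as in the existence proof. We now let $s$ increase, changing $L$, $\sigma$, $M$ and $h_0$ with it. The constant $K$ does not change.

Assume that $U\in\mathcal C([0,T];H^{s-2N-2})$, and take $M=1+\sup\|U\|_\sigma$. For small $h$, $U^h$ is admissible as long as $\|U^h-U\|_\sigma\le h$. On any such interval, Lemmas~\ref{L-high} and~\ref{L-diff} give~\eqref{E-two} for $X=U^h-U$ and $s'=s-2N-2$. By~\eqref{E-half} and continuity, $U^h$ exists on all of $[0,T]$, with
\[
\|U^h\|_s\lesssim h^{-N},\qquad\|U^h-U\|_0\lesssim h^{2L-N}.
\]
Applying~\eqref{E-int} to $U^h-U^{h/2}$ with $s'=s$, and summing over dyadic $h$, we obtain $U\in\mathcal C([0,T];H^{s-2N-1})$. By induction $U\in\mathcal C([0,T];H^\infty)$, and the equation gives the regularity in $t$. \qed

\section{The case of the $p$-Laplacian}\label{S-p}

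\begin{proof}[Proof of Theorem~\ref{T-3}]
Take $\DD=\nabla$, $\DD'=\dv$ and $W(v)=|v|^p/p$. Then $W$ is a polynomial if $p$ is even, and $W\in\mathcal C^{s+2}$ if $p>s+2$. Let $\omega=v/|v|$, and decompose vectors as $\zeta=\zeta_\parallel\omega+\zeta_\perp$ with $\zeta_\perp$ orthogonal to $\omega$. We have
\[
\ip{A(v)\zeta}\zeta=|v|^{p-2}\bigl(|\zeta_\perp|^2+(p-1)\zeta_\parallel^2\bigr),
\]
so~\eqref{E-H1} holds with $k=(p-2)/2\ge1$. Differentiating,
\[
\ip{A'(v)[z]\zeta}\zeta=\frac{2k}{|v|}\Bigl(z_\parallel\ip{A(v)\zeta}\zeta+2|v|^{p-2}\zeta_\parallel\ip{z_\perp}{\zeta_\perp}\Bigr).
\]
Since $2\sqrt{p-1}\,|v|^{p-2}|\zeta_\parallel||\zeta_\perp|\le\ip{A(v)\zeta}\zeta$, the modulus of this expression is at most
\[
\frac{2k}{|v|}\Bigl(|z_\parallel|+\frac{|z_\perp|}{\sqrt{p-1}}\Bigr)\ip{A(v)\zeta}\zeta
\le2k\sqrt{\frac p{p-1}}\;\frac{|z|}{|v|}\ip{A(v)\zeta}\zeta .
\]
Thus~\eqref{E-H2} holds with $\kappa=5/2$ for every $p\ge4$, and we can take $N=6$.

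Apply Theorem~\ref{T-2} with $U_0=(\nabla u_0,u_1)$, and put $u=u_0+\int_0^tw\,d\tau$. Then $\nabla u=v$, and $u$ solves~\eqref{E-iso}. Conversely, each solution $u$ gives the solution $(\nabla u,\partial_tu)$ of~\eqref{E-sys}, whence uniqueness.

Finally, let the data vanish in an open set $\Omega$. There $v=\partial_tv=0$ at $t=0$, and $|\partial_t^2v|\le C|v|$ as in Lemma~\ref{L-weight}. Hence $v=0$ in $[0,T]\times\Omega$. The equation then gives $\partial_t^2u=0$, and so $u=0$, in the same set.
\end{proof}

\begin{Remark}
The last assertion of Theorem~\ref{T-3} yields a solution of the Dirichlet problem in any domain, for data with compact support in it. The proof also applies to vector valued $u$. Other choices of $\DD$ in Theorem~\ref{T-2} give power-law elasticity (the symmetric gradient) and Maxwell's equations with a degenerate constitutive law (the curl).
\end{Remark}

\section{Equations with anisotropic degeneracy}\label{S-ani}

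In this section $k=(p-2)/2\ge1$, and the other symbols of \S\ref{S-proof} are given new meanings. Subscripts on $u$, $Y$, $\beta$, $\chi$ and $\psi$ denote derivatives. After a dilation of time, \eqref{E-ani} becomes
\begin{equation}\label{E-ani2}
u_{tt}=\sum_j|u_j|^{2k}u_{jj}.
\end{equation}
We perturb the stationary solution $\ell(x)=x_2+\dots+x_n$.

\begin{Proposition}\label{P-ill}
For every open ball $B$ and every integer $m\ge1$ there are $a_0,a_1\in\mathcal C_0^\infty(B)$, with $\mathcal C^m$ norms at most $2^{-m}$, such that~\eqref{E-ani2} has no solution $u\in\mathcal C^2([0,1/m]\times B)$ with
\[
u(0)=\ell+a_0,\qquad u_t(0)=a_1,\qquad|\nabla_x^2u|\le m .
\]
\end{Proposition}

\begin{proof}[Proof of Theorem~\ref{T-4}]
Choose disjoint balls $B_m\subset\{|x|<1/m\}$, and add up the corresponding perturbations. Both series converge in $\mathcal C^\infty$. Add to the first one a function in $\mathcal C_0^\infty$ equal to $\ell$ on the unit ball. A $\mathcal C^2$ solution near the origin with these data would contradict Proposition~\ref{P-ill} for large $m$.
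\end{proof}

To prove the proposition we construct unstable approximate solutions by Grenier's method~\cite{Grenier}, and compare them with $u$ by Dafermos' relative energy~\cite{Dafermos}. We may assume that $B$ is centred at the origin. Let $\delta>0$ be small, and put
\[
\theta=\frac1{2m+2},\qquad\nu=\delta^{-2\theta},\qquad\mu=\delta^{k+1},\qquad\lambda=\delta^{(k+1)m+1}.
\]
The constants below never depend on $\delta$. The substitution
\[
u=\ell+\frac\mu\nu\,Y(\tau,y),\qquad\tau=\nu t,\quad y_1=\nu\delta^{-k}x_1,\quad y_j=\nu x_j\ \ (j\ge2)
\]
transforms~\eqref{E-ani2} into
\begin{equation}\label{E-Y}
Y_{\tau\tau}=|Y_1|^{2k}Y_{11}+\sum_{j\ge2}|1+\mu Y_j|^{2k}Y_{jj}.
\end{equation}
If $|\nabla_x^2u|\le m$, then
\begin{equation}\label{E-apriori}
|Y_{11}|\le m\delta^{k-1}\nu^{-1}\le m\delta^{2\theta},\qquad|\nabla_y^2Y|\lesssim\mu^{-1}.
\end{equation}

\subsection{The linearized equation}
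Let $\beta=1+\eta\cos\tau\cos y_2$, where $\eta\in(0,1/4]$ is given by Lemma~\ref{L-A}. For $\mu=0$ the function $y_1\beta$ solves~\eqref{E-Y}. The linearized operator, on functions of $(\tau,y_1,y_2)$, and its Fourier transform in $y_1$ are
\[
\LL=\partial_\tau^2-\partial_2^2-\beta^{2k}\partial_1^2,\qquad
\LL_\omega=\partial_\tau^2-\partial_2^2+\omega^2\beta^{2k}.
\]
We let $\LL_\omega$ act on functions which are $2\pi$-periodic in $y_2$. Let $\mathcal M_\omega$ be its propagator from $\tau=0$ to $\tau=2\pi$ on $H^1\times L^2$ of the circle, and let $e^{2\pi\gamma(\omega)}$ be the spectral radius of $\mathcal M_\omega$.

\begin{Lemma}\label{L-mode}
There is $\xi>0$ such that $\gamma:=\gamma(\xi)>0$ and $\gamma(j\xi)\le|j|\gamma$ for all integers $j$. Moreover $\LL_\xi g=0$ has a smooth solution $g\not\equiv0$ with $g(\tau+2\pi,\cdot)=\zeta g(\tau,\cdot)$ and $|\zeta|=e^{2\pi\gamma}$.
\end{Lemma}

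\begin{proof}
The energy $\int(|\partial_\tau g|^2+|\partial_2g|^2+\omega^2\beta^{2k}|g|^2)\,dy_2$ has logarithmic derivative at most $2k\max|\beta_\tau/\beta|$. Thus the even function $\gamma(\omega)$ is bounded above. Also $\gamma(0)=0$, and $\sup\gamma>0$ by Lemma~\ref{L-A}. Any $\xi>0$ with $2\gamma(\xi)>\sup\gamma$ has the first property.

Let $\mathcal M^0$ be the propagator for $\omega=\xi$ with $\beta$ replaced by $1$. It is unitary on each space $H^{\rho+1}\times H^\rho$, for a suitable norm. By Duhamel's formula, $\mathcal M_\xi-\mathcal M^0$ gains one derivative, and so is compact. By the Fredholm alternative, a spectral value $\zeta$ of modulus $e^{2\pi\gamma}>1$ is an eigenvalue. An eigenvector satisfies
\[
X=(\zeta-\mathcal M^0)^{-1}(\mathcal M_\xi-\mathcal M^0)X,
\]
hence it is smooth.
\end{proof}

For an integer $b\ge0$, let $\XX_b$ be the space of finite sums of functions
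\[
y_1^d\,e^{ij\xi y_1}f(\tau,y_2),\qquad d\in\mathbb N\cup\{0\},\quad j\in\mathbb Z,\quad|j|\le b,
\]
where $f$ is smooth for $\tau\ge0$, is $2\pi$-periodic in $y_2$, and has all its derivatives $O(e^{(b\gamma+\e)\tau})$ for every $\e>0$. These spaces are stable under differentiation and conjugation, and $\XX_b\XX_{b'}\subset\XX_{b+b'}$. The function $y_1\beta$ and all real powers of $\beta$ belong to $\XX_0$.

\begin{Lemma}\label{L-solve}
For $G\in\XX_b$, the equation $\LL\chi=G$ has a solution in $\XX_b$ with zero Cauchy data. It can be taken real if $G$ is real.
\end{Lemma}

\begin{proof}
By periodicity and the spectral radius formula, the propagator of $\LL_{j\xi}$ from $\tau'$ to $\tau\ge\tau'$ is $O(e^{(b\gamma+\e)(\tau-\tau')})$ for $|j|\le b$. If $f$ is as in the definition of $\XX_b$, Duhamel's formula shows that the solution of $\LL_{j\xi}\widetilde f=f$ with zero data has the required growth in $H^1\times L^2$. Differentiating the equation in $y_2$ only adds sources of lower order. So all derivatives in $y_2$ have the same growth, by induction, and the equation gives the derivatives in $\tau$. Finally
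\[
\LL\bigl(y_1^de^{ij\xi y_1}\widetilde f\,\bigr)-y_1^de^{ij\xi y_1}\LL_{j\xi}\widetilde f
\]
belongs to $\XX_b$ and has degree less than $d$ in $y_1$. We conclude by induction on $d$, and take the real part if $G$ is real.
\end{proof}

\subsection{Approximate solutions}
For $Y=y_1\beta+\chi(\tau,y_1,y_2)$, with $\chi_1$ and $\mu Y_2$ small, \eqref{E-Y} reads
\[
\LL\chi=\bigl[(\beta+\chi_1)^{2k}-\beta^{2k}\bigr]\chi_{11}
+\bigl[(1+\mu y_1\beta_2+\mu\chi_2)^{2k}-1\bigr](y_1\beta_{22}+\chi_{22}).
\]
We look for a formal series $\chi=\sum_{a+b\ge1}\mu^a\lambda^b\chi^{ab}$ with real $\chi^{ab}\in\XX_b$. The coefficient of $\mu^a\lambda^b$ on the right involves only the $\chi^{a'b'}$ with $a'+b'<a+b$, and belongs to $\XX_b$. It vanishes for $(a,b)=(0,1)$, and we take
\[
\chi^{01}=\operatorname{Re}\bigl(e^{i\xi y_1}g\bigr).
\]
Lemma~\ref{L-solve} gives all the other terms, with zero Cauchy data. Put
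\[
Y^J=y_1\beta+\sum_{1\le a+b\le J}\mu^a\lambda^b\chi^{ab}.
\]

The Cauchy data of $Y^J$ do not depend on $J$. Fix $\omega_0\in\mathcal C_0^\infty(B)$ equal to $1$ near the origin, and define
\[
a_0(x)=\omega_0(x)\,\frac\mu\nu\,Y^J(0,y),\qquad a_1(x)=\omega_0(x)\,\mu\,Y^J_\tau(0,y).
\]
Since $(\mu/\nu)y_1=\delta x_1$ and $\beta_\tau(0,\cdot)=0$, the $\mathcal C^m$ norms of these functions are
\[
\lesssim\delta\nu^m+\lambda(\nu\delta^{-k})^m\le\delta^{2\theta}+\delta .
\]
They are less than $2^{-m}$ for small $\delta$.

Fix $(\tau^*,y^*)\in[0,2\pi]^2$ with $g(\tau^*,y^*)\ne0$. Choose $T\in\tau^*+2\pi\mathbb N$ such that
\[
\delta^\theta\le\lambda e^{\gamma T}\le e^{2\pi\gamma}\delta^\theta .
\]
Then $T\le\Theta\log(1/\delta)$, with $\Theta$ independent of $J$. Consider the cone
\[
\Gamma=\bigl\{\,0\le\tau\le T,\ |y|\le2\pi+2\pi/\xi+c(T-\tau)\,\bigr\},
\]
where $c$, which depends only on $k$ and $n$, is chosen below. In the original variables $\Gamma$ shrinks to the origin as $\delta\to0$, because $T/\nu\to0$.

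On $\Gamma$, the term $\mu^a\lambda^b\chi^{ab}$ and its derivatives are $O(\mu^a\delta^{b\theta-\e})$ for every $\e>0$. As $\mu\le\delta^{2\theta}$, this gives
\begin{equation}\label{E-lead}
Y_1^J=\beta+\lambda\operatorname{Re}\bigl(i\xi e^{i\xi y_1}g\bigr)+O(\delta^{3\theta/2}).
\end{equation}
Let $\mathcal R$ be the left side minus the right side of~\eqref{E-Y}, evaluated at $Y^J$. We expand the powers by Taylor's formula to order $J$. All terms of degree at most $J$ in $(\mu,\lambda)$ cancel, so that
\begin{equation}\label{E-res}
\mathcal R=O(\delta^{(J+1)\theta-\e})=O(\delta^{J\theta})\qquad\text{on }\Gamma .
\end{equation}

\subsection{Estimation of the error}
Suppose that a solution $u$ as in Proposition~\ref{P-ill} exists. For small $\delta$ the corresponding $Y$ is defined on $\Gamma$, and $\psi=Y-Y^J$ has zero Cauchy data on its base. Write~\eqref{E-Y} as $Y_{\tau\tau}=\sum_j\partial_jf_j(Y_j)$, where
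\[
f_1'(\rho)=|\rho|^{2k},\qquad f_j'(\rho)=|1+\mu\rho|^{2k}\quad(j\ge2).
\]
Let $F_j$ be a primitive of $f_j$, and set
\[
\mathcal E=\frac12\psi_\tau^2+\sum_j\bigl[F_j(Y_j)-F_j(Y_j^J)-f_j(Y_j^J)\psi_j\bigr].
\]
With $D_j=f_j(Y_j)-f_j(Y^J_j)$, we have $\psi_{\tau\tau}=\sum_j\partial_jD_j-\mathcal R$, and therefore
\begin{equation}\label{E-rel}
\partial_\tau\mathcal E=\sum_j\partial_j(\psi_\tau D_j)+\sum_jY^J_{j\tau}\bigl[D_j-f_j'(Y_j^J)\psi_j\bigr]-\mathcal R\psi_\tau .
\end{equation}

Consider a time interval, starting at $0$, on which $|\nabla_y\psi|\le1/4$ in $\Gamma$. If $\delta$ is small, depending on $J$, then $Y_1$, $Y_1^J$, $1+\mu Y_j$ and $1+\mu Y_j^J$ $(j\ge2)$ all lie in $[1/4,2]$. So $\mathcal E$ is comparable to $|\nabla_{\tau,y}\psi|^2$, and the flux $(\psi_\tau D_j)_j$ has length at most $c\,\mathcal E$, with constants depending only on $k$ and $n$. This fixes $c$. Furthermore $|Y^J_{1\tau}|\le1$, while for $j\ge2$ we have $f_j''=O(\mu)$ and $\mu|Y^J_{j\tau}|\le1$. The second sum in~\eqref{E-rel} is thus at most $C\mathcal E$, with $C$ independent of $J$.

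Let $E(\tau)$ be the integral of $\mathcal E$ over the section of $\Gamma$ at time $\tau$. Integrating~\eqref{E-rel} and using~\eqref{E-res}, we get
\[
E(\tau)\le C_J\,e^{C'T}T^{n+1}\delta^{2J\theta},
\]
with $C'$ independent of $J$. If $J\theta>C'\Theta+1$, then $E(\tau)\le\delta^{J\theta}$ for small $\delta$.

By~\eqref{E-apriori}, $\nabla_y\psi$ has Lipschitz constant $O(\mu^{-1})$ on each section, and the sections are balls of radius greater than $1$. Integrating $|\nabla_y\psi|^2$ near a point of maximum gives
\[
\sup|\nabla_y\psi(\tau)|^{n+2}\lesssim\mu^{-n}E(\tau).
\]
Fix $J$ so large that also $J\theta>n(k+1)+n+2$. Then $|\nabla_y\psi|\le\delta$ for small $\delta$. By continuity in $\tau$, this holds on all of $\Gamma$.

Finally, take $\tau=T$, $y_2=y^*$ and $y_j=0$ for $j>2$, and let $y_1$ run over $[0,2\pi/\xi]$. We have $\lambda|g(T,y^*)|\gtrsim\delta^\theta$. By~\eqref{E-lead} and the bound on $\psi_1$, the oscillation of $Y_1$ on this segment is $\gtrsim\delta^\theta$. By~\eqref{E-apriori}, it is $\lesssim\delta^{2\theta}$. For small $\delta$ this is a contradiction, and Proposition~\ref{P-ill} is proved. \qed

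\appendix
\section{}

\begin{Lemma}\label{L-A}
For every $k>0$ there are $\eta\in(0,1/4]$, $\omega>0$ and $\gamma_0>0$ such that
\[
g_{\tau\tau}-g_{yy}+\omega^2(1+\eta\cos\tau\cos y)^{2k}g=0
\]
has a solution $g=e^{\gamma_0\tau}G$, with $G\not\equiv0$ smooth and $2\pi$-periodic in both variables.
\end{Lemma}

\begin{proof}
Let $\mathcal H^\rho$ be the space of real periodic $H^\rho$ functions containing only modes $e^{i(j\tau+ly)}$ with $j+l$ odd. It is preserved by multiplication by smooth functions of $c=\cos\tau\cos y$. On these modes $|l^2-j^2|\ge|j|+|l|$. Hence the kernel of $P_0=\partial_\tau^2-\partial_y^2+1$ is spanned by $\cos\tau$ and $\sin\tau$. If $\Pi$ is the orthogonal projection on this kernel, then $S=P_0^{-1}(1-\Pi)$ is bounded from $\mathcal H^0$ to $\mathcal H^1$.

Put $\omega^2=1+\eta^2a$ and $\gamma_0=\eta^2b$, with $a=k/4-k^2/2$ and $0\le b\le k$. The equation for $G$ is $(P_0+Q)G=0$, where
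\[
Q=2k\eta c+\eta^2\bigl(a+2b\,\partial_\tau+k(2k-1)c^2\bigr)+O(\eta^3)
\]
as an operator from $\mathcal H^1$ to $\mathcal H^0$. For small $\eta$, the function $G=(1+SQ)^{-1}G_0$, with $G_0\in\ker P_0$, is a solution precisely when $\Pi Q(1+SQ)^{-1}G_0=0$. Since $\Pi c\Pi=0$, on $\ker P_0$ we have
\[
\eta^{-2}\,\Pi Q(1+SQ)^{-1}=a+2b\,\partial_\tau+k(2k-1)\Pi c^2-4k^2\,\Pi cSc+O(\eta).
\]
Now
\[
S(c\cos\tau)=\tfrac14(1-\cos2\tau)\cos y,\qquad S(c\sin\tau)=-\tfrac14\sin2\tau\cos y .
\]
In the basis $\cos\tau,\sin\tau$ this gives $\Pi cSc=\operatorname{diag}(\frac1{16},-\frac1{16})$, while $\Pi c^2=\operatorname{diag}(\frac38,\frac18)$. The matrix of the reduced operator is therefore
\[
\begin{pmatrix}-k/8&2b\\-2b&k/8\end{pmatrix}+O(\eta).
\]
Its determinant $4b^2-k^2/64+O(\eta)$ is real and continuous in $b$. For small $\eta$ it is negative at $b=0$ and positive at $b=k$. It vanishes at some $b>0$, and we obtain a nonzero solution $G\in\mathcal H^1$.

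The function $(P_0+2\gamma_0\partial_\tau)G$ is the product of $G$ by a smooth function, and the symbol of $P_0+2\gamma_0\partial_\tau$ has modulus at least $|j|+|l|-1$ on our modes. By induction $G\in\mathcal H^\rho$ for every $\rho$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} J.~L.~Bona, R.~Smith, \emph{The initial-value problem for the Korteweg--de Vries equation}, Philos. Trans. Roy. Soc. London Ser. A \textbf{278} (1975), 555--601.

\bibitem{CGOT} F.~Colombini, T.~Gramchev, N.~Orr\`u, G.~Taglialatela, \emph{On some hyperbolic equations of third order}, arXiv preprint, December 2021.

\bibitem{CJS} F.~Colombini, E.~Jannelli, S.~Spagnolo, \emph{Well-posedness in the Gevrey classes of the Cauchy problem for a non-strictly hyperbolic equation with coefficients depending on time}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{10} (1983), 291--312.

\bibitem{CS} F.~Colombini, S.~Spagnolo, \emph{An example of a weakly hyperbolic Cauchy problem not well posed in $C^\infty$}, Acta Math. \textbf{148} (1982), 243--253.

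\bibitem{Dafermos} C.~M.~Dafermos, \emph{The second law of thermodynamics and stability}, Arch. Rational Mech. Anal. \textbf{70} (1979), 167--179.

\bibitem{Dreher} M.~Dreher, \emph{The wave equation for the $p$-Laplacian}, Hokkaido Math. J. \textbf{36} (2007), 21--52.

\bibitem{Grenier} E.~Grenier, \emph{On the nonlinear instability of Euler and Prandtl equations}, Comm. Pure Appl. Math. \textbf{53} (2000), 1067--1091.

\bibitem{HKM} T.~J.~R.~Hughes, T.~Kato, J.~E.~Marsden, \emph{Well-posed quasi-linear second-order hyperbolic systems with applications to nonlinear elastodynamics and general relativity}, Arch. Rational Mech. Anal. \textbf{63} (1977), 273--294.

\bibitem{Iwasaki} N.~Iwasaki, \emph{The strongly hyperbolic equations and their applications}, in: Patterns and Waves, North-Holland, Amsterdam, 1986.

\bibitem{Jannelli} E.~Jannelli, \emph{On the symmetrization of the principal symbol of hyperbolic equations}, Comm. Partial Differential Equations \textbf{14} (1989), 1617--1634.

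\bibitem{Lions} J.-L.~Lions, \emph{Quelques m\'ethodes de r\'esolution des probl\`emes aux limites non lin\'eaires}, Dunod, Paris, 1969.

\bibitem{Manfrin} R.~Manfrin, \emph{Well posedness in the $C^\infty$ class for $u_{tt}=a(u)\Delta u$}, Nonlinear Anal. \textbf{36} (1999), 177--212.

\bibitem{Nishitani} T.~Nishitani, \emph{The Cauchy problem for weakly hyperbolic equations of second order}, Comm. Partial Differential Equations \textbf{5} (1980), 1273--1296.

\bibitem{Oleinik} O.~A.~Oleinik, \emph{On the Cauchy problem for weakly hyperbolic equations}, Comm. Pure Appl. Math. \textbf{23} (1970), 569--586.

\end{thebibliography}

\end{document}
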